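\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{prob}{Problem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\sol}{\mathrm{SOL}}

\title{A Simple $(1-\eps)$-Approximation of Knapsack\\ in Nearly Quadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Knapsack} has a deterministic $(1-\eps)$-approximation scheme with running time $\tilde O(n+\eps^{-2})$ ([Mao, STOC 2024] and [Chen, Lian, Mao and Zhang, STOC 2024]). Both proofs rely on additive combinatorics, and Mao asked for a simple algorithm that avoids it. We give one, with a short elementary proof. We group the items into profit buckets of width $\Theta(\eps\cdot\opt)$ and allow fractional items, provided that the \emph{number} of items taken from each bucket is an integer. This relaxation costs only one bucket width in total. It also turns each bucket into a family of convex functions, which a single dynamic program combines in nearly quadratic time.
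\end{abstract}

\section{Introduction}

An instance of \emph{Knapsack} consists of $n$ items, each with a profit and a weight, and a capacity $W$. The task is to find the largest total profit $\opt$ of a set of items that weighs at most $W$. The problem is NP-hard, but it has fully polynomial-time approximation schemes (FPTASes), which reach profit $(1-\eps)\opt$ in time polynomial in $n$ and $1/\eps$. Table~\ref{table:history} lists the steps that brought the exponent of $1/\eps$ down to~$2$.\footnote{The notation $\tilde O$ hides factors polylogarithmic in $n/\eps$. It hides no dependence on the magnitudes of the weights or profits.} A smaller exponent implies a truly subquadratic algorithm for $(\min,+)$-convolution \cite{CMWW19,KPS17}.

\begin{table}[ht]
\centering
\caption{FPTASes for Knapsack, up to the quadratic bound}
\label{table:history}
\begin{tabular}{l|l|l}
\hline\hline
$\tilde O(n+\eps^{-4})$ & Ibarra and Kim \cite{IK75}; Lawler \cite{Law79} & 1975, 1979\\
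$\tilde O(n+\eps^{-3})$ & Kellerer and Pferschy \cite{KP04} & 2004\\
$\tilde O(n+\eps^{-5/2})$, randomized & Rhee \cite{Rhe15} & 2015\\
$\tilde O(n+\eps^{-12/5})$ & Chan \cite{Cha18} & 2018\\
$\tilde O(n+\eps^{-9/4})$ & Jin \cite{Jin19} & 2019\\
$\tilde O(n+\eps^{-11/5})$, randomized & Deng, Jin and Mao \cite{DJM23} & 2023\\
$\tilde O(n+\eps^{-2})$ & Mao \cite{Mao24}; Chen, Lian, Mao and Zhang \cite{CLMZ24} & 2024\\
\hline\hline
\end{tabular}
\end{table}

The two proofs of the quadratic bound each have several layers. Mao \cite{Mao24} reduces recursively to instances with few items, using the theory of dense subset sums \cite{BW21} and a number-theoretic lemma of Chan \cite{Cha18}. Those instances are then solved by a geometric divide-and-conquer. Chen, Lian, Mao and Zhang \cite{CLMZ24} derive a proximity theorem from \cite{BW21}, use it to decompose both the items and the range of capacities, and assemble the parts with Chan's merging lemmas. The first open problem in \cite{Mao24} asks for an algorithm that needs neither additive combinatorics nor anything like Chan's number-theoretic lemma.

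There are two relevant recent developments. Vaughn \cite{Vau26} simplified the exact pseudopolynomial algorithms for Knapsack, obtaining the required additive combinatorics from Kneser's theorem. Chen, Lian, Mao and Zhang \cite{CLMZ26} used the new subquadratic algorithms for integer $(\min,+)$-convolution to go below exponent~$2$. An early version of their paper is randomized, and builds on the decomposition of \cite{CLMZ24} and on Chan's lemma. The revised version states a deterministic reduction that preserves the exponent of convolution, so it also yields exponent~$2$. We have seen only the statement of that reduction and cannot compare its proof with ours.

Our goal is simplicity, and the bound below is not new. We prove it by one dynamic program, with no additive combinatorics, number theory or recursive reduction. The same update handles every item of profit $\Omega(\eps\cdot\opt)$.

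\begin{theorem}\label{theo:main}
Knapsack can be $(1-\eps)$-approximated deterministically in $\tilde O(n+\eps^{-2})$ time. More precisely, a set of items with weight at most $W$ and profit at least $(1-\eps)\opt$ can be found in $O((n+\eps^{-2})\log^3(2n/\eps))$ time.
\end{theorem}

Besides sorting and search trees, the algorithm calls two textbook routines: convolution with a convex sequence, and maintenance of the envelope of a set of lines. Appendix~\ref{app} proves versions of both that are slower by one logarithm, so the $\tilde O(n+\eps^{-2})$ bound can be checked without consulting any reference.

\section{Technical Overview}

Let $N=\Theta(1/\eps)$ and scale the profits so that $\opt\approx N^2$. We can then afford an additive error of $O(N)$. Bucket $B_t$ holds the items with profit in $[tN,(t+1)N)$. As usual, the small items in $B_0$ are taken greedily.

\subsection{Relaxation to Integer Counts}

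Allow a solution to be fractional, as long as it takes an integer number of items from each bucket. The fractional solutions that we meet will consist of an honest set and some partly performed \emph{swaps}, each exchanging two items of the same bucket. A swap changes the profit by less than $N$, so it behaves like a small item. The greedy algorithm therefore rounds all the swaps together at a total loss of at most $N$, however many buckets are involved.

The relaxation gives us convexity. If exactly $j$ items are taken from $B_t$, the least weight needed to reach profit $y$ is a convex function $F_{t,j}(y)$. A convex function can be merged into a dynamic programming table in linear time.

\subsection{Dynamic Programming on Many Grids}

Taking $j$ items from $B_t$ earns at least $tjN$. Hence only pairs with $tj\le N$ matter, and this choice can pay for an error of $O(tj)$. So we merge $F_{t,j}$ on a grid of spacing $tj$, which has $N^2/(tj)$ points. The total number of grid points is
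\[
\sum_{t\le N}\sum_{j\le N}\frac{N^2}{tj}=O(N^2\log^2N).
\]
It remains to compute the functions. We show that $F_{t,j}$ is needed only within distance $2tN$ of the profit of the first $j$ items in greedy order. After rounding the profits in $B_t$ to multiples of $t$, we can trace this part of $F_{t,j}$ with $O(N)$ swaps. There are $O(N\log N)$ pairs $(t,j)$, so this too takes nearly quadratic time.

\paragraph{Origins of the ideas.}
The closest precursor is Mao's observation that short stretches of a profit function can be replaced by chords without the errors adding up \cite{Mao24}. It extends a technique for Subset Sum \cite{KMPS03,BN21}, and \cite{KMPS03} already groups items into buckets of equal width. Our rounding step is an instance of the Shapley--Folkman phenomenon \cite{Sta69}; for one bucket it is the familiar rounding for Knapsack with a cardinality constraint \cite{CKPP00}. Scaling, rounding in proportion to profit, and the greedy treatment of small items come from \cite{IK75,Law79}. Convexity was used for items of \emph{equal} profit or weight in \cite{KP04,Cha18,AT19}. Our tracing procedure is the standard walk along a level of a line arrangement \cite{EW86}. What we add is the use of one integer count per bucket as the source of convexity, the grid that depends on this count, and the restriction to a short window (Lemma~\ref{lemma:window}).

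\section{Preliminaries}

Item $i$ has a positive integer profit $p_i$ and a positive integer weight $w_i$, and $W$ is an integer. We discard items with $w_i>W$ and assume that some item remains. Profits may become rational after scaling; weights are never changed. We work on a word RAM whose words can hold the input numbers and $\lceil n/\eps\rceil$.

For a vector $x$ with one coordinate $x_i\in[0,1]$ per item, let
\[
p(x)=\sum_i p_ix_i,\qquad w(x)=\sum_i w_ix_i,\qquad |x|=\sum_i x_i .
\]
We identify sets with their indicator vectors. A set $S$ is \emph{feasible} if $w(S)\le W$.

The \emph{greedy order} of a collection of items lists them by non-increasing $p_i/w_i$, with ties broken in a fixed way. A \emph{prefix} is an initial segment of this order, possibly empty. A \emph{fractional prefix} is a vector that reads $(1,\dots,1,\theta,0,\dots,0)$ in this order, with $\theta\in[0,1]$.

\section{Summary of Previous Techniques}

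We use three classical facts. The first is the optimality of the fractional greedy solution.

\begin{lemma}[\cite{Dan57}]\label{lemma:greedy}
Consider $m\ge1$ items with positive profits and weights, and let $x\in[0,1]^m$.
\begin{enumerate}
\item[(a)] The fractional prefix $z$ with $p(z)=p(x)$ has $w(z)\le w(x)$.
\item[(b)] Some prefix $G$ has $w(G)\le w(x)$ and $p(G)\ge p(x)-\max_ip_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $k$ be the position of $\theta$ in $z$, and let $\beta=w_k/p_k$. The numbers $w_i-\beta p_i$ are non-positive before $k$, zero at $k$, and non-negative after $k$. Thus $w(z)-\beta p(z)\le w(x)-\beta p(x)$, which gives (a). For (b), drop item $k$ from $z$.
\end{proof}

The second is a standard application of the SMAWK algorithm.

\begin{lemma}[\cite{SMAWK87}; see also \cite{Cha18,AT19}]\label{lemma:smawk}
Let $a_0,\dots,a_r$ and $b_0,\dots,b_s$ be numbers such that $b_{v+1}-b_v$ is non-decreasing in $v$. All values $c_k=\min\{a_u+b_v : u+v=k\}$ for $0\le k\le r+s$, together with minimizing indices, can be computed deterministically in $O(r+s+1)$ time.
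\end{lemma}

The third is the dynamic planar convex hull, in dual form. The \emph{upper envelope} of a set of linear functions (lines) is their pointwise maximum. Its \emph{line at $\gamma$} is a line of the set that agrees with the envelope just to the right of $\gamma$. For $\gamma=\pm\infty$ we mean agreement on a ray towards $\gamma$.

\begin{lemma}[\cite{OvL81}]\label{lemma:envelope}
The upper envelope of at most $n$ lines can be kept in a balanced search tree, deterministically, in $O(\log^2n)$ time per insertion or deletion. Hence its line at $\gamma$ can be found in $O(\log n)$ steps, each asking whether some real number is at most $\gamma$. The same holds for the lower envelope (the pointwise minimum).
\end{lemma}

Parallel lines cause no trouble: only the highest of them is passed to the structure, and the others wait in a search tree.

\section{Main Algorithm}

\subsection{Reduction to the Bucketed Case via Scaling}

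\begin{prob}\label{prob:bucket}
We are given an integer $N\ge2$ and a Knapsack instance in which every feasible set has profit at most $N^2$. The items are divided into buckets
\[
B_t=\{i: tN\le p_i<(t+1)N\},\qquad 0\le t\le N,
\]
and for $t\ge1$ every profit in $B_t$ is a multiple of $t$. Find a feasible set whose profit is within $4N$ of the maximum.
\end{prob}

\begin{lemma}\label{lemma:main}
Problem~\ref{prob:bucket} can be solved deterministically in $O((n+N^2)\log^3(nN))$ time.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $N=\lceil10/\eps\rceil$. Let $L$ be the larger of $\max_ip_i$ and the profit of the longest feasible prefix. Lemma~\ref{lemma:greedy}(b) gives $L\le\opt\le2L$. Multiply all profits by $N^2/(2L)$, so that $N^2/2\le\opt\le N^2$, and form the buckets.

For $t\ge1$, round every profit in $B_t$ down to a multiple of $t$. Each item stays in its bucket and loses less than $t\le p_i/N$, so a feasible set loses at most $N$. Lemma~\ref{lemma:main} now finds a feasible set of profit at least $\opt-5N\ge(1-10/N)\opt\ge(1-\eps)\opt$. We return this set, and report its original profit as $\sol$.
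\end{proof}

\subsection{Approximation for the Bucketed Case via Convexity}

From here on, profits and greedy orders refer to the instance of Problem~\ref{prob:bucket}.

\subsubsection{Definitions}

For $t\ge1$ and an integer $1\le j\le|B_t|$, let
\[
F_{t,j}(y)=\min\bigl\{w(x): x\in[0,1]^{B_t},\ |x|=j,\ p(x)=y\bigr\}.
\]
The domain of $F_{t,j}$ is the closed interval of all $y$ for which such an $x$ exists. The function is convex because the objective and the constraints are linear. We call $(t,j)$ \emph{relevant} if $tj\le N$. There are $O(N\log N)$ relevant pairs.

Let $G_{t,j}$ be the prefix of $B_t$ with $j$ items. The \emph{window} $I_{t,j}$ is the part of the domain within distance $2tN$ of $p(G_{t,j})$. For $y\le\max I_{t,j}$, define
\[
h_{t,j}(y)=\min\{F_{t,j}(y'): y'\in I_{t,j},\ y'\ge y\}.
\]
If $y^*$ minimizes $F_{t,j}$ on the window, then $h_{t,j}(y)=F_{t,j}(\max(y,y^*))$. So $h_{t,j}$ is convex too.

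A \emph{swap} replaces one item of a set $T\subseteq B_t$ by an item of $B_t\setminus T$. A \emph{blend} in $B_t$ is a vector $(1-\theta)T+\theta T'$, where $\theta\in[0,1]$ and the sets $T,T'\subseteq B_t$ are equal or differ by a swap. A \emph{relaxed solution} is the sum of a subset of $B_0$ and at most one blend from each other bucket.

\subsubsection{Roadmap}

We need three lemmas. They say that relaxed solutions can be rounded, that the windows suffice, and that the functions can be computed on the windows.

\begin{lemma}\label{lemma:round}
For every relaxed solution $x$ there is a set $S$ with $w(S)\le w(x)$ and $p(S)\ge p(x)-N$. If $w(x)<W+1$, a feasible set of profit at least $p(x)-N$ can be found in $O(n\log n)$ time.
\end{lemma}

\begin{lemma}\label{lemma:window}
Let $t\ge1$ and let $S\subseteq B_t$ be non-empty. There is an integer $1\le j\le|B_t|$ with
\[
tj\le p(S)/N,\qquad p(S)\in I_{t,j},\qquad F_{t,j}(p(S))\le w(S).
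\]
\end{lemma}

\begin{lemma}\label{lemma:walk}
For every relevant pair, the graph of $F_{t,j}$ over $I_{t,j}$ is a polygonal line with $O(N)$ vertices. All these graphs can be computed in $O((n+N^2\log N)\log^2(nN))$ total time. Each point on them equals $(p(x),w(x))$ for a blend $x$ in $B_t$, which can then be listed in $O(N)$ time.
\end{lemma}

We first show how they solve Problem~\ref{prob:bucket}.

\begin{proof}[Proof of Lemma~\ref{lemma:main}]
The algorithm keeps a growing set of \emph{states} $(y,\omega)$, each a profit and a weight. Let $A_t(y)$ be the least weight of a state with profit at least $y$ after round $t$, or $\infty$ if there is none.
\begin{enumerate}
\item In round $0$, create the state $(p(G),w(G))$ for every prefix $G$ of $B_0$.
\item In round $t=1,\dots,N$, do the following for every relevant pair $(t,j)$. Put $g=tj$ and
\[
a_u=A_{t-1}(ug),\qquad b_v=h_{t,j}(vg)\qquad(0\le u,v\le N^2/g),
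\]
cutting each sequence off where it becomes infinite or undefined. The sequence $b$ is convex, so Lemma~\ref{lemma:smawk} computes all $c_k=\min_{u+v=k}(a_u+b_v)$. The states $(kg,c_k)$ are added at the end of the round, after all $j$ have been processed.
\item Among the states of weight at most $W$, take one of largest profit. Trace it back to a relaxed solution, and return the feasible set given by Lemma~\ref{lemma:round}.
\end{enumerate}

\emph{Every state can be traced back.} For each state $(y,\omega)$ present after round $t$, there is a relaxed solution $x$ on $B_0\cup\dots\cup B_t$ with $p(x)\ge y$ and $w(x)=\omega$. This is clear for $t=0$. Consider a new state with $k=u+v$ and $c_k=a_u+b_v$. By induction, $a_u$ is the weight of a relaxed solution on the earlier buckets with profit at least $ug$. By Lemma~\ref{lemma:walk}, $b_v$ is the weight of a blend in $B_t$ with profit at least $vg$. Their sum is the required $x$, and the state stores pointers to both parts.

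\emph{Some state is nearly optimal.} Take an optimal set, and replace its items from $B_0$ by a prefix of $B_0$ using Lemma~\ref{lemma:greedy}(b). The result is a feasible set $S$ whose profit is within $N$ of the maximum. Write $S_t=S\cap B_t$ and
\[
Y_t=p(S_0)+\Bigl(1-\frac2N\Bigr)\bigl(p(S_1)+\dots+p(S_t)\bigr)\in[0,N^2].
\]
We show by induction that
\begin{equation}\label{eq:invariant}
A_t(Y_t)\le w(S_0)+\dots+w(S_t).
\end{equation}
This holds for $t=0$. If $S_t$ is empty the inductive step is trivial, since old states remain available. Otherwise let $j$ be given by Lemma~\ref{lemma:window} for $S_t$. Then $g=tj\le p(S_t)/N\le N$, so $(t,j)$ is relevant. For $u=\lfloor Y_{t-1}/g\rfloor$ and $v=\lfloor p(S_t)/g\rfloor$, both $a_u$ and $b_v$ are defined, and
\[
a_u\le A_{t-1}(Y_{t-1}),\qquad b_v\le F_{t,j}(p(S_t))\le w(S_t),
\]
\[
(u+v)g\ge Y_{t-1}+p(S_t)-2g\ge Y_t .
\]
So the state $((u+v)g,c_{u+v})$ proves \eqref{eq:invariant}.

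By \eqref{eq:invariant}, the state chosen in step 3 has profit at least $Y_N\ge p(S)-2N$. Rounding loses at most $N$ more, so the output is within $4N$ of the maximum.

\emph{Running time.} We keep in a balanced search tree only the states that no other state dominates in both profit and weight. They are sorted by both coordinates at once, so evaluating $A_{t-1}$ or inserting a state takes amortized $O(\log(nN))$ time. For a pair $(t,j)$, one scan of the polygonal line gives all $b_v$ in $O(N+N^2/g)=O(N^2/g)$ time. Step 2 therefore takes
\[
\sum_{tj\le N}O\Bigl(\frac{N^2}{tj}\log(nN)\Bigr)=O(N^2\log^3(nN))
\]
time. Steps 1 and 3 take $O(n\log n+N^2)$ time. Adding the time in Lemma~\ref{lemma:walk} gives the claimed bound.

\emph{Size of the numbers.} Each $b_v$ is a fraction with denominator less than $N$, because it is an interpolation at an integer profit along a single swap. To keep denominators from growing, we round each $c_k$ down to a multiple of $1/N$ before storing it. All numbers then fit in $O(1)$ words. Rounding down preserves \eqref{eq:invariant}. The final state has been through at most $N$ roundings, each by less than $1/N$. Its relaxed solution thus has weight less than $W+1$, which is all that Lemma~\ref{lemma:round} needs.
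\end{proof}

\subsubsection{Proofs of Lemmas \ref{lemma:round}, \ref{lemma:window} and \ref{lemma:walk}}

\begin{proof}[Proof of Lemma~\ref{lemma:round}]
If one of the two sets in a blend has at least the profit and at most the weight of the other, replace the blend by that set. This can only improve $x$. Each remaining blend can be written as $T+\theta(T'-T)$ with $0<p(T')-p(T)<N$ and $w(T')-w(T)>0$. Regard its swap as an artificial item with this profit and weight, taken to the extent $\theta$.

Apply Lemma~\ref{lemma:greedy}(b) to the artificial items, if there are any. Performing exactly the swaps in the resulting prefix gives a set $S$ with $w(S)\le w(x)$ and $p(S)\ge p(x)-N$. If $w(x)<W+1$, then $S$ is feasible, since $w(S)$ is an integer. So it is enough to perform the swaps in greedy order for as long as the weight stays at most $W$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:window}]
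Let $z$ be the fractional prefix of $B_t$ with $p(z)=p(S)$. By Lemma~\ref{lemma:greedy}(a), $w(z)\le w(S)$. Move along the segment from $z$ to $S$, and stop at the first point $x$ where $j:=|x|$ is an integer. Such a point exists because $|S|$ is an integer. We have $p(x)=p(S)$ and $w(x)\le w(S)$, so $j\ge1$ and $F_{t,j}(p(S))\le w(S)$. Every profit in $B_t$ is at least $tN$, so $p(S)\ge tjN$.

Since we stopped at the first integer, $j$ is $\lfloor|z|\rfloor$ or $\lceil|z|\rceil$. Thus $z$ and $G_{t,j}$ differ in at most one coordinate, and $|p(S)-p(G_{t,j})|<(t+1)N\le2tN$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:walk}]
Fix a relevant pair $(t,j)$. If $j=|B_t|$ the graph is a single point, so assume $j<|B_t|$. Give each item $i\in B_t$ the line $\ell_i(\beta)=w_i-\beta p_i$. Call a $j$-element set $T\subseteq B_t$ \emph{optimal at $\beta$} if
\begin{equation}\label{eq:optimal}
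\ell_a(\beta)\le\ell_b(\beta)\qquad\text{for all }a\in T,\ b\in B_t\setminus T.
\end{equation}
Such a set minimizes $w(x)-\beta p(x)$ over all $x\in[0,1]^{B_t}$ with $|x|=j$. So does every convex combination $x$ of two sets that are optimal at the same $\beta$, and therefore $w(x)=F_{t,j}(p(x))$.

\emph{The walk.} We start from $T=G_{t,j}$. It is optimal at $\beta=w_i/p_i$, where $i$ is its last item, because there $\ell_a\le0\le\ell_b$.

Suppose $T$ is optimal at $\beta$. If no pair $a\in T$, $b\in B_t\setminus T$ has $p_b>p_a$, then $p(T)$ is the right end of the domain, and we stop. Otherwise choose such a pair that minimizes
\[
\beta'=\frac{w_b-w_a}{p_b-p_a}.
\]
As $\beta$ increases, an inequality in \eqref{eq:optimal} can fail only if $p_b>p_a$, and it fails exactly when $\beta$ exceeds the ratio of that pair. Hence $\beta'\ge\beta$, and $T$ is optimal at $\beta'$. The chosen pair has $\ell_a(\beta')=\ell_b(\beta')$, so $T'=(T\setminus\{a\})\cup\{b\}$ is optimal at $\beta'$ as well. The blends of $T$ and $T'$ thus trace the graph of $F_{t,j}$ from $p(T)$ to $p(T')$. We continue from $T'$ and $\beta'$.

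Each swap raises the profit by at least $t$, since profits in $B_t$ are multiples of $t$. After at most $2N$ swaps we have covered the window to the right of $p(G_{t,j})$. We undo these swaps and cover the left part symmetrically, decreasing $\beta$ and choosing the pair with $p_b<p_a$ of largest ratio. Any blend on the way can be listed in $O(N)$ time by replaying the swaps from $G_{t,j}$, which has at most $N$ items.

\emph{Finding a swap.} Using Lemma~\ref{lemma:envelope}, maintain the upper envelope $U$ of the lines of $T$ and the lower envelope $D$ of the lines of $B_t\setminus T$. Put $\beta'=+\infty$ if there is no pair with $p_b>p_a$. A real number $\tau$ is at most $\beta'$ if and only if $\tau\le\beta$ or $U(\tau)\le D(\tau)$, and this can be tested in $O(\log n)$ time. So in $O(\log^2n)$ time, without knowing $\beta'$, we find the line $\ell_a$ of $U$ at $\beta'$ and the line $\ell_b$ of $D$ at $\beta'$. If $\beta'$ is finite, these lines meet at $\beta'$ and $\ell_a>\ell_b$ afterwards, so $p_b>p_a$ and $(a,b)$ is a minimizing pair. If $\beta'=+\infty$, then $p_b\le p_a$, which tells us to stop.

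A swap costs four updates of the envelopes. We build the envelopes once per bucket and treat $j=1,2,\dots$ in order, returning to $G_{t,j}$ after each walk and then moving one more item into $T$. This takes $O(n\log^2n)$ time for building, and $O(N\log^2n)$ time for each of the $O(N\log N)$ relevant pairs.
\end{proof}

\section{Open Problems}

\begin{itemize}
\item Can the logarithms be removed, giving $O(n+\eps^{-2})$ time by an equally elementary algorithm? Two of ours come from the sum of $1/(tj)$, so better data structures alone would not suffice.
\item Can the relaxation to integer counts be combined with fast $(\min,+)$-convolution to give a comparably short proof of the subquadratic bounds of \cite{CLMZ26}? Both the dynamic program and the walks would have to become faster.
\end{itemize}

\appendix
\section{Proofs of Lemmas \ref{lemma:smawk} and \ref{lemma:envelope} up to a Logarithm}\label{app}

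The following folklore arguments can replace the two citations. The running time in Theorem~\ref{theo:main} then grows by at most one logarithmic factor.

\paragraph{Convolution with a convex sequence.}
Let $u(k)$ be the smallest index $u$ that attains $c_k$. We claim that $u(k)\le u(k+1)$. Suppose instead that $u'=u(k+1)<u=u(k)$. Then $0\le k-u<k+1-u\le k-u'<k+1-u'\le s$. The choice of $u$ and the convexity of $b$ give
\[
a_u+b_{k-u}<a_{u'}+b_{k-u'},\qquad b_{k+1-u}-b_{k-u}\le b_{k+1-u'}-b_{k-u'} .
\]
Adding these contradicts the optimality of $u'$ for $c_{k+1}$. So we can find $u(k)$ for the middle value of $k$ by a scan, and recurse on the two halves with the range of $u$ split at $u(k)$. This takes $O(m\log m)$ time for $m=r+s+2$.

\paragraph{Maintaining an upper envelope.}
In our application the lines come from a fixed list. Sort the list by slope, and place it at the leaves of a balanced binary tree. At a node $v$, let $E_L$ and $E_R$ be the upper envelopes of the lines currently present under its two children. The difference $E_R-E_L$ is continuous and non-decreasing. So there is a threshold $\tau_v\in[-\infty,+\infty]$ such that, for real $\tau$,
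\begin{equation}\label{eq:threshold}
\tau\le\tau_v\iff E_L(\tau)\ge E_R(\tau).
\end{equation}
Node $v$ stores $\tau_v$, and whether any line is present under it. If the left or right child has no lines, we set $\tau_v=-\infty$ or $\tau_v=+\infty$ respectively.

To find the line at $\gamma$, descend from the root. Go right if $\tau_v=-\infty$, or if $\tau_v$ is finite and at most $\gamma$; otherwise go left. The same descent evaluates the envelope of any subtree in $O(\log n)$ time.

After an insertion or deletion, recompute the thresholds above the affected leaf from the bottom up. By \eqref{eq:threshold}, a real number can be compared with the unknown $\tau_v$ in $O(\log n)$ time. Two descents therefore find the lines of $E_L$ and $E_R$ at $\tau_v$ in $O(\log^2n)$ time. If $\tau_v$ is finite, these lines have different slopes and cross at $\tau_v$. If it is infinite, they are parallel, and comparing them gives its sign. An update thus takes $O(\log^3n)$ time. Lower envelopes are handled by negating the lines.

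\end{document}
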